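# Strongly nonfinitely based semirings: the commutative classification and arbitrary finite generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite commutative additively idempotent semiring is strongly nonfinitely based if and only if its variety contains the three-element semiring $S_7$. This is decided by testing two inequalities in two variables. We also prove that no variety between $\mathsf V(S_7)$ and the variety of an arbitrary finite algebra with two binary operations is finitely based. Testing $m$-element algebras for membership in such a variety requires identities in $\Omega(\log m)$ variables, and this order of growth is best possible.

## 1. Introduction

All algebras have two binary operations $+$ and $\cdot$ and no constants. In a *semiring* both operations are associative and both distributive laws hold; addition need not be commutative. An *ai-semiring* is a semiring whose addition is commutative and idempotent. It is ordered by $x\le y\iff x+y=y$, and it is called *commutative* if its multiplication is commutative.

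Write $\mathsf V(A)$ for the variety generated by $A$. A variety is *finitely generated* if it is generated by a finite algebra. A finite ai-semiring $A$ is *strongly nonfinitely based* if every finite ai-semiring $B$ with $A\in\mathsf V(B)$ is nonfinitely based.

The ai-semiring $S_7=\{1,a,\infty\}$ has multiplicative identity $1$, multiplicative zero $\infty$, and $a^2=\infty$. Any two distinct elements have sum $\infty$. Jackson, Ren and Zhao [3] proved that it is nonfinitely based. Let $\mathcal N$ be the subvariety of $\mathsf V(S_7)$ defined by $x^2y\approx x^2$.

### Previous results

Wang, Ju and Wang [8] proved that the variety generated by all three-element semirings has no identity basis in a bounded number of variables, and likewise for three-element ai-semirings. Yue and Shao [11] treated ai-semirings of order four. Wang and Wang [9] obtained nonfinite basability for every order $n\ge3$, both for ai-semirings and for semirings with commutative addition.

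The strongest general results are the following.

* Wang, Yin and Wang [10] and Yue and Shao [12] proved that $S_7$ is strongly nonfinitely based.
* More generally, if $A$ is a finite ai-semiring, then no variety between $\mathcal N$ and $\mathsf V(A)$ has a basis in a bounded number of variables [12, Theorem 1.1].

These theorems give sufficient conditions only, and they require the finite generator to be an ai-semiring. In the opposite direction, [4, 7] give particular nonfinitely based ai-semirings that are not strongly nonfinitely based.

### New results

Our main theorem is a classification. In a finite semiring, let $x^\omega$ be the idempotent power of $x$, and put $x^{\omega+1}=x^\omega x$. Consider the conditions
$$
\text{(I)}\quad x^\omega\le x^\omega y,\qquad\qquad \text{(II)}\quad x^\omega y^{\omega+1}\le x^\omega y .
$$

**Theorem A.** *For a finite commutative ai-semiring $A$ the following are equivalent.*

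1. *$A$ is strongly nonfinitely based.*
2. *$A$ embeds in no finitely based finite commutative ai-semiring.*
3. *$A$ satisfies neither* (I) *nor* (II).
4. *$S_7\in\mathsf V(A)$.*
5. *For every finite algebra $F$, every subvariety of $\mathsf V(F)$ containing $A$ is nonfinitely based.*

The implication $(4)\Rightarrow(1)$ is the theorem of [10, 12]. The main new point is its converse. We construct two families of varieties, each defined within commutative ai-semirings by one identity. We prove that they are finitely generated and that together they contain every finite commutative ai-semiring whose variety omits $S_7$.

Condition (5) comes from our second theorem. It removes all axioms on the generator from [10, 12] and bounds the size of the witnesses.

**Theorem B.** *Let $F$ be any finite algebra with two binary operations. There is a constant $c>0$ such that for each $k\ge1$ there is a commutative ai-semiring $B\notin\mathsf V(F)$, with $|B|\le2^{ck}$, all of whose $k$-generated subalgebras lie in $\mathcal N$. Consequently, no variety between $\mathcal N$ and $\mathsf V(F)$ has a basis in a bounded number of variables.*

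In particular, every finite semiring whose variety contains $S_7$ is nonfinitely based, whatever its addition. Repeatedly adjoining an element absorbing for both operations embeds $S_7$ in a semiring of any order $n\ge3$. Hence the variety generated by all semirings of order $n$, with unrestricted addition, is nonfinitely based for every $n\ge3$. The case $n=3$ is the main theorem of [8]. The cases $n\ge6$ also follow from the inherently nonfinitely based algebra used in [9].

For a variety $\mathcal W$, let $\operatorname{rk}_{\mathcal W}(m)$ be the least $k$ such that every algebra outside $\mathcal W$ with at most $m$ elements fails an identity of $\mathcal W$ in at most $k$ variables. This is the variable-counting analogue of equational complexity, for which see [2]. Let $H=\{1<a<\infty\}$ have the multiplication of $S_7$ and maximum as addition. Let $D=\{0<1\}$ be the two-element distributive lattice.

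**Theorem C.** *If $\mathcal N\subseteq\mathcal W\subseteq\mathsf V(F)$ with $F$ finite, then $\operatorname{rk}_{\mathcal W}(m)=\Omega(\log m)$. The variety $\mathcal U=\mathsf V(H\times D)$ contains $S_7$ and satisfies*
$$\operatorname{rk}_{\mathcal U}(m)\le3\log_2(m+1)+1 .$$
*Thus the exponential size bound in Theorem B cannot in general be replaced by $2^{o(k)}$.*

## 2. Words and syntactic semirings

Unless stated otherwise, a *word* is an element of the free commutative monoid on a countably infinite alphabet. We write $|w|$ for its length, $\operatorname{con}(w)$ for its set of letters, and $v\mid w$ for divisibility. A word is *linear* if no letter is repeated.

A *polynomial* is a finite nonempty set of nonempty words, written as a sum. Polynomials form the free commutative ai-semiring. Within commutative ai-semirings, every identity is equivalent to finitely many inequalities $q\le u$ in the same variables, with $q$ a nonempty word and $u$ a polynomial.

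Let $L$ be a set of nonempty words. For a polynomial $u$ put
$$u^\circ=\{K: K\text{ is a possibly empty word and }Ku\subseteq L\}.$$
We have $(u+v)^\circ=u^\circ\cap v^\circ$. Also, $K\in(uv)^\circ$ if and only if $Kw\in u^\circ$ for all $w\in v$. Hence equality of the sets $u^\circ$ is a congruence. Denote the quotient by $S(L)$. It is a version of Polák's syntactic semiring [6].

**Lemma 2.1.**

(a) *If $u\subseteq L$ and $q\notin L$, then $q\le u$ fails in $S(L)$.*

(b) *Let $r$ be a nonempty linear word and $s$ a polynomial. Suppose that $K\psi(s)\subseteq L$ implies $K\psi(r)\in L$, for every word $K$ and every substitution $\psi$ of nonempty words for letters. Then $S(L)$ satisfies $r\le s$.*

(c) *If the letters are coloured with $d$ colours and membership in $L$ depends only on the number of occurrences of each colour, then $S(L)$ is $d$-generated.*

*Proof.* (a) The empty word lies in $u^\circ$ but not in $(u+q)^\circ$.

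(b) Let $\varphi$ substitute polynomials for letters. Since $r$ is linear, each word of $\varphi(r)$ is $\psi(r)$ for a choice of words $\psi(x)\in\varphi(x)$, and then $\psi(s)\subseteq\varphi(s)$. Hence $\varphi(s)^\circ\subseteq\varphi(r)^\circ$.

(c) Letters of the same colour have the same image in $S(L)$. ∎

## 3. Varieties that omit $S_7$

**Proposition 3.1.** *For a finite commutative ai-semiring $A$, we have $S_7\notin\mathsf V(A)$ if and only if $A$ satisfies* (I) *or* (II).

*Proof.* Choose $p\geq1$ with $x^p=x^\omega$ throughout $A$. Then (I) and (II) become the identities $x^p\le x^py$ and $x^py^{p+1}\le x^py$. Both fail in $S_7$ at $x=1$, $y=a$.

Conversely, suppose both fail in $A$. There are multiplicative idempotents $e,f$ and elements $b=eb$, $c=fc$ with
$$e\not\le b,\qquad c^{p+1}\not\le c.$$
In $A^2$ put $z=(b,c)$ and $z^0=(e,f)$. The elements $z^I=\sum_{i\in I}z^i$, for finite nonempty sets $I$ of nonnegative integers, form a subsemiring.

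We claim that $z^i\le z$ only for $i=1$. The first coordinate excludes $i=0$. If $c^i\le c$ with $i\ge2$, then induction gives $c^{1+j(i-1)}\le c$ for all $j\geq 0$. Taking $j=p$ gives $c^{p+1}\le c$, a contradiction. This proves the claim. Multiplying by $z$ shows also that $z^i\le z^0$ only for $i=0$.

Thus $z^I=z^0$ only for $I=\{0\}$, and $z^I=z$ only for $I=\{1\}$. In $S_7$, the sum $\sum_{i\in I}a^i$ equals $1$ for $I=\{0\}$, equals $a$ for $I=\{1\}$, and equals $\infty$ otherwise. So $z^I\mapsto\sum_{i\in I}a^i$ is a well-defined homomorphism onto $S_7$. ∎

For integers $p>N\ge1$, with $p$ not necessarily prime, define varieties of commutative ai-semirings by
$$\mathcal P_N:\qquad x_0x_1\cdots x_N\approx\sum_{i=0}^N\ \prod_{j\ne i}x_j, \tag{3.1}$$
$$\mathcal Q_{N,p}:\qquad x_0x_1\cdots x_N\approx\sum_{i=0}^N x_0x_1\cdots x_N\,x_i^{\,p}. \tag{3.2}$$
They are finitely based by definition.

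**Proposition 3.2.** *Let $A$ be a finite commutative ai-semiring. Choose $p>N>|A|$ with $x^p=x^\omega$ throughout $A$. If $A$ satisfies* (I), *then $A\in\mathcal P_N$. If $A$ satisfies* (II), *then $A\in\mathcal Q_{N,p}$.*

*Proof.* Consider a product $P=a_1\cdots a_m$ with $m>|A|$. Two prefixes coincide, say $R=a_1\cdots a_i=a_1\cdots a_j$ with $i<j$. The idempotent $e=(a_{i+1}\cdots a_j)^p$ satisfies $Re=R$, $Pe=P$ and $ea_j^p=e$.

Assume (I). Then $P=Pe\le Pey=Py$ for all $y$. With $m=N$, this shows that every summand on the right of (3.1) is below the left side. Next, $R'=a_1\cdots a_{j-1}$ also satisfies $R'e=R'$, so the same argument gives
$$R\le R'\le R'a_j=R.$$
Thus $a_j$ can be deleted from $P$. With $m=N+1$, this shows that the left side of (3.1) equals one of the summands on the right.

Assume (II). Then $Py^{p+1}=Pey^{p+1}\le Py$. With $m=N$, every summand on the right of (3.2) is therefore below the left side. Also $P=Pa_j^p$. With $m=N+1$, the left side therefore equals one of those summands. ∎

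## 4. The varieties $\mathcal P_N$ and $\mathcal Q_{N,p}$ are finitely generated

Identifying all variables gives $x^{N+1}\approx x^N$ in $\mathcal P_N$ and
$$x^{N+1}\approx x^{N+1+p} \tag{4.1}$$
in $\mathcal Q_{N,p}$. By commutativity and additive idempotence, both varieties are locally finite.

It therefore suffices to find, for each of them, a number $d$ such that every inequality $q\le u$ failing in the variety fails in a $d$-generated member. The finite free algebra of rank $d$ then generates the variety.

We may replace $u$ by a polynomial equal to it in the variety. If $q$ equals a sum of words in the variety, we may also replace $q$ by a summand for which the inequality still fails.

**Theorem 4.1.** *The variety $\mathcal P_N$ is generated by its free algebra of rank $N+1$.*

*Proof.* Suppose $q\le u$ fails in $\mathcal P_N$. By (3.1), every nonempty word equals a sum of words of length at most $N$. So we may assume that $q$ and all words of $u$ have length at most $N$. Clearly $q\notin u$.

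If $|q|<N$, let $L$ consist of all nonempty words other than $q$. If $|q|=N$, let $L$ consist of all nonempty words not divisible by $q$. In both cases $u\subseteq L$ and $q\notin L$. For any word $K$ and nonempty words $v_0,\dots,v_N$,
$$Kv_0\cdots v_N\in L\iff K\prod_{j\ne i}v_j\in L\text{ for all }i.$$
In the first case this holds because all these words have length at least $N$. In the second it holds because a divisor of length $N$ needs letters from at most $N$ of the $v_j$.

All words in (3.1) are linear, so Lemma 2.1(b) gives $S(L)\in\mathcal P_N$. Give each letter of $q$ its own colour, and give all other letters one further colour. By Lemma 2.1(a),(c), $S(L)$ fails $q\le u$ and is $(N+1)$-generated. ∎

**Theorem 4.2.** *The variety $\mathcal Q=\mathcal Q_{N,p}$ is generated by its free algebra of rank*
$$d=N+1+2p(p+1)^{2^N}.$$

*Proof.* Identity (3.2) is equivalent to the pair
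$$x_1\cdots x_N\,y_0\cdots y_p\le\sum_{j=0}^p x_1\cdots x_N\,y_j, \tag{4.2}$$
$$x_0\cdots x_N\le\sum_{i=0}^N x_0\cdots x_N\,x_i^p. \tag{4.3}$$
Indeed, (3.2) gives $x_0^{p+1}x_1\cdots x_N\le x_0\cdots x_N$, and substituting $y_0+\dots+y_p$ for $x_0$ yields (4.2). Conversely, putting every $y_j=x_0$ in (4.2) and permuting the variables gives the reverse of (4.3). Both left sides are linear, so Lemma 2.1(b) applies to these inequalities.

Suppose $q\le u$ fails in $\mathcal Q$. We construct a set $L$ with $u\subseteq L$ and $q\notin L$ such that $S(L)$ is a $d$-generated member of $\mathcal Q$.

**Step 1: a normal form for $q$.** Call a letter of $q$ *light* if it occurs at most $N$ times. If the light letters have more than $N$ occurrences in total, apply (3.2) to $N+1$ of those occurrences. This writes $q$ as a sum of words $qx^p$ with $x$ light. Each has fewer light letters, since $p>N$. By induction we may assume
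$$q=rg,\qquad |r|\le N,\qquad \operatorname{con}(r)\cap\operatorname{con}(g)=\varnothing,$$
where every letter of $g$ occurs more than $N$ times. The word $r$ may be empty.

If $g$ is empty, let $L$ consist of all nonempty words other than $q$. It contains all words of length greater than $N$, so $S(L)$ satisfies (4.2) and (4.3). It is $(N+1)$-generated as in Theorem 4.1, and we are done.

Assume from now on that $Y=\operatorname{con}(g)$ is nonempty. Let $Y^*$ be the set of words over $Y$, and $Y^+$ the set of nonempty ones. Call a word *relevant* if it has length greater than $N$ and has the form $sv$ with $s\mid r$ and $v\in Y^+$. This factorization is unique. The word $q$ is relevant. Since $|r|\le N$, every divisor of a relevant word having length greater than $N$ is relevant.

**Step 2: the words below $u$.** Let $\Lambda$ be the set of nonempty words $w$ such that $\mathcal Q$ satisfies $w\le u$. Thus $u\subseteq\Lambda$ and $q\notin\Lambda$. By (4.2), for nonempty words $w_j$,
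$$|K|\ge N,\quad Kw_0,\dots,Kw_p\in\Lambda\quad\Longrightarrow\quad Kw_0\cdots w_p\in\Lambda. \tag{4.4}$$
In particular, letters can be *pumped*: if $w\in\Lambda$, $|w|>N$ and $y\in\operatorname{con}(w)$, then $wy^p\in\Lambda$.

For $s\mid r$ and $y\in Y$ put
$$\Lambda(s,y)=\{v\in Y^+:\ y\mid v,\ |sv|>N,\ sv\in\Lambda\}.$$
If $st_0\cdots t_p\mid r$, where any of these factors may be empty, then
$$v_j\in\Lambda(st_j,y)\ \ (0\le j\le p)\quad\Longrightarrow\quad y^pv_0\cdots v_p\in\Lambda(st_0\cdots t_p,\,y). \tag{4.5}$$
To see this, pump $y$ in each $st_jv_j$ and apply (4.4) with $K=sy^p$ and $w_j=t_jv_j$. As a special case, for $s\mid s'\mid r$,
$$h\in\Lambda(s',y),\quad v,v'\in\Lambda(s,y)\quad\Longrightarrow\quad y^phv'v^{p-1}\in\Lambda(s',y). \tag{4.6}$$

Let $M=\bigcup_{y\in Y}\Lambda(r,y)$. If $M$ is empty, put $Z=\varnothing$. Otherwise choose $h_*\in M$ whose content is maximal under inclusion, and put $Z=\operatorname{con}(h_*)$.

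If $y\in Z$ and $v\in\Lambda(s,y)$, then $y^ph_*v^p\in M$ by (4.6), so $\operatorname{con}(v)\subseteq Z$. Hence, for relevant $sv$,
$$sv\in\Lambda\quad\Longrightarrow\quad \operatorname{con}(v)\subseteq Z\ \text{ or }\ \operatorname{con}(v)\cap Z=\varnothing. \tag{4.7}$$

**Step 3: a character.** We define a monoid homomorphism $\chi:Y^*\to(\mathbb Z/p\mathbb Z,+)$. If $Z\ne Y$, let $\chi=0$.

Suppose $Z=Y$. Write $\bar v\in(\mathbb Z/p\mathbb Z)^Y$ for the exponent vector of $v$ modulo $p$, and put
$$C=\{\bar h: h\in M,\ \operatorname{con}(h)=Y\}.$$
By (4.5) with $s=r$, the set $C$ is closed under sums of $p+1$ elements. So is $\Gamma=C-\bar h_*$, because $(p+1)\bar h_*=\bar h_*$. As $\Gamma$ is finite and contains $0$, it is a subgroup.

We have $\bar g\notin C$. Otherwise take $h\in M$ with content $Y$ and $\bar h=\bar g$, and pump each letter of $Y$ in $rh$. The resulting word of $\Lambda$ equals $rg=q$ in $\mathcal Q$ by (4.1), a contradiction.

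The finite abelian group $(\mathbb Z/p\mathbb Z)^Y/\Gamma$ has exponent dividing $p$, so its homomorphisms to $\mathbb Z/p\mathbb Z$ separate points. We can therefore choose $\chi$ with
$$\chi(g)\ne\chi(h_*),\qquad \chi(h)=\chi(h_*)\ \text{ for all }h\in M\text{ with content }Y.$$
For $v,v'\in\Lambda(s,y)$, the word $y^ph_*v'v^{p-1}$ belongs to $M$ by (4.6) and has content $Y$. It follows that $\chi(v)=\chi(v')$.

Thus, whether or not $Z=Y$, the map $\chi$ is constant on each $\Lambda(s,y)$. Let $\tau_y(s)$ be this constant value, or a new symbol $\bot$ if $\Lambda(s,y)$ is empty.

**Step 4: the set $L$.** For $s\mid r$, define an equivalence on $Y$ as follows. Put $y\equiv_s y'$ if $y,y'$ are both in $Z$ or both outside $Z$, and
$$\tau_y(s')=\tau_{y'}(s')\quad\text{whenever }s\mid s'\mid r.$$
If $s\mid s'\mid r$, then $y\equiv_s y'$ implies $y\equiv_{s'}y'$.

Call a relevant word $sv$ *good* if all letters of $v$ are $\equiv_s$-equivalent and $\tau_y(s)=\chi(v)$ for these letters $y$. Let $L$ consist of the good words and all nonempty words that are not relevant.

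*We have $u\subseteq L$.* It suffices to show that each relevant $sv\in\Lambda$ is good. By definition, $\tau_y(s)=\chi(v)$ for every letter $y$ of $v$. Let $y,y'$ be letters of $v$, and let $s\mid s'\mid r$. If $h\in\Lambda(s',y)$, then $y^phv^p\in\Lambda(s',y)$ by (4.6). This word contains $y'$, so it also belongs to $\Lambda(s',y')$. By symmetry, the sets $\Lambda(s',y)$ and $\Lambda(s',y')$ are both empty or have a common member. Hence $\tau_y(s')=\tau_{y'}(s')$. Together with (4.7), this gives $y\equiv_s y'$.

*We have $q\notin L$.* If $Z=\varnothing$, then $\tau_y(r)=\bot$ for all $y$. If $\varnothing\ne Z\ne Y$, then the letters of $g$ are not all $\equiv_r$-equivalent. If $Z=Y$, then $\tau_y(r)=\chi(h_*)\ne\chi(g)$. In no case is $rg$ good.

*The semiring $S(L)$ is $d$-generated.* Give each letter of $r$ its own colour, and give all letters outside $q$ one further colour. Colour $y\in Y$ by three data: whether $y\in Z$, the value $\chi(y)$, and the function $\tau_y$. Since $r$ has at most $2^N$ divisors, there are at most $d$ colours. Relevance and goodness depend only on the number of occurrences of each colour, so Lemma 2.1(c) applies.

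**Step 5: $S(L)\in\mathcal Q$.** We check the hypothesis of Lemma 2.1(b) for (4.3) and (4.2).

For (4.3), let $w=Kw_0\cdots w_N$ with all $w_i$ nonempty and all $ww_i^p\in L$. We must show $w\in L$, so we may assume that $w=sv$ is relevant. Since $|s|\le N$, some $w_i$ lies in $Y^+$. Then $s(vw_i^p)$ is relevant and hence good. The words $v$ and $vw_i^p$ have the same content and the same value of $\chi$. So $w$ is good.

For (4.2), let $w=Kw_0\cdots w_p$ with $|K|\ge N$, all $w_j$ nonempty and all $Kw_j\in L$. Again we may assume that $w$ is relevant. Each $Kw_j$ is a divisor of $w$ of length greater than $N$, so it is relevant and hence good. Write
$$K=sb,\qquad w_j=t_jv_j,\qquad s'=st_0\cdots t_p\mid r,\qquad b,v_j\in Y^*.$$

*Case 1: $b$ contains a letter $y$.* Every letter of $bv_j$ is $\equiv_{st_j}$-equivalent to $y$. Thus all letters of $bv_0\cdots v_p$ are $\equiv_{s'}$-equivalent. Moreover $\tau_y(st_j)=\chi(bv_j)\ne\bot$, so we may choose $h_j\in\Lambda(st_j,y)$. Applying (4.5) to these words gives
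$$\tau_y(s')=\sum_{j=0}^p\chi(h_j)=\sum_{j=0}^p\chi(bv_j)=\chi(bv_0\cdots v_p).$$
So $w$ is good.

*Case 2: $b$ is empty.* Then $N\le|K|=|s|\le|r|\le N$. Hence $K=r$, $|r|=N$, and every $t_j$ is empty. Let $y$ be a letter of some $v_j$. Since $rv_j$ is good, there is $h\in\Lambda(r,y)$; in particular $h_*$ is defined. By (4.4) with $K=r$, we have $h_*h^p\in M$. Maximality gives $y\in Z$, and so $\tau_y(r)=\chi(h_*)$.

It follows that all letters of $v_0\cdots v_p$ are $\equiv_r$-equivalent and that $\chi(v_j)=\chi(h_*)$ for every $j$. Therefore $\chi(v_0\cdots v_p)=(p+1)\chi(h_*)=\chi(h_*)$, and $w$ is good.

Thus $S(L)$ is a $d$-generated member of $\mathcal Q$, and it fails $q\le u$ by Lemma 2.1(a). ∎

## 5. Arbitrary finite generators

The use of Parikh's theorem, random set systems with small intersections, and private points comes from [10, 12]. The semirings in Lemma 5.3 are a syntactic form of the hypergraph semirings of [12]. We add two ingredients. Lemma 5.1 makes all axioms on $F$ unnecessary. The estimates in Lemma 5.2 keep the size of the set system polynomial in the size of its members.

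In an arbitrary algebra, unbracketed sums and products are bracketed from the left.

**Lemma 5.1.** *Let $+$ be any binary operation on a finite set $F$, and let $m\ge1$. There are terms $T(y_0,\dots,y_m)$ and $T'(y_1,\dots,y_m)$ in $+$ alone, each containing all its displayed variables, such that*
$$T(b_0,\dots,b_m)=T'(b_1,\dots,b_m)$$
*whenever $b_1,\dots,b_m\in F$ and $b_0\in\{b_1,\dots,b_m\}$.*

*Proof.* In this proof words are noncommutative. Let $\Sigma$ be the semigroup of all maps $F\to F$, composed from left to right. Let $\Phi$ be the free object on $y_1,\dots,y_m$ in the semigroup variety generated by $\Sigma$. It is finite.

Choose a word $e$ in $y_1,\dots,y_m$ representing an idempotent of the minimal ideal of $\Phi$. That ideal is completely simple, so $e\Phi e$ is a group with identity $e$. Let $\mu\ge2$ be a multiple of its order. We use the iterated commutator device familiar from group laws. Define words
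$$d_j=(ey_0e)(ey_je)^{\mu-1},\qquad c_1=d_1,\qquad c_j=c_{j-1}^{\mu-1}d_j^{\mu-1}c_{j-1}d_j\quad(2\le j\le m).$$

If $y_0$ is replaced by $y_i$ with $1\le i\le m$, all these words represent elements of $e\Phi e$. The word $d_i$ then represents $e$, and hence so do $c_i,\dots,c_m$. Thus $c_m$ and $e$ take the same value in $\Sigma$ whenever $y_0$ and some $y_i$ with $i\geq1$ do.

Let $T$ be the left-bracketed sum of the successive letters of the word $y_1\cdots y_mc_m$. Let $T'$ be the corresponding sum for $y_1\cdots y_me$. Assign to $y_j$ the map $x\mapsto x+b_j$. The values of $T$ and $T'$ are the images of $b_1+\dots+b_m$ under the resulting values of $c_m$ and $e$. They are therefore equal. ∎

**Lemma 5.2.** *Let $\cdot$ be any binary operation on a finite set $F$. There is an integer $t\geq1$ such that, for all sufficiently large integers $\ell$ and for $n=\ell^4$, some family $\mathcal E$ of at most $n^t$ subsets of $\{1,\dots,n\}$ has the following properties.*

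(i) *Every member has size between $\ell-t$ and $\ell+t$.*

(ii) *Distinct members share fewer than $t$ points.*

(iii) *For every map $\nu:\{1,\dots,n\}\to F$, some member can be ordered as $i_1,\dots,i_s$ so that $\nu(i_1)\cdots\nu(i_s)=\nu(1)\cdots\nu(n)$.*

*Proof.* For $b\in F$, the nonempty sequences over $F$ with product $b$ form a regular language, because an automaton can store the product read so far. By Parikh's theorem [5], their letter-count vectors form a finite union of sets
$$\mathbf b+\mathbb N_0\mathbf p_1+\dots+\mathbb N_0\mathbf p_j\subseteq\mathbb N_0^F.$$
Choose an integer $\beta\ge1$ bounding $\|\mathbf b\|_1+\sum_i\|\mathbf p_i\|_1$ over all these sets and all $b$. Put
$$\gamma=2|F|(\beta+2),\qquad t=4\gamma+10,\qquad \rho=\ell/n,$$
where $\ell\ge2$.

Fix $\nu$. Write its count vector as $\mathbf n=\mathbf b+\sum_i\lambda_i\mathbf p_i$, using one of the sets associated with the product $\nu(1)\cdots\nu(n)$. As in [10], put $\mathbf m=\mathbf b+\sum_i\lfloor\rho\lambda_i\rfloor\mathbf p_i$. Then
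$$\mathbf 0\le\mathbf m\le\mathbf n,\qquad \|\mathbf m-\rho\mathbf n\|_1\le\beta.$$
Say that a subset of $\{1,\dots,n\}$ *serves* $\nu$ if its count vector under $\nu$ is $\mathbf m$. Such a subset satisfies (i) and has an ordering as in (iii).

Choose a random subset by including each point independently with probability $\rho$. Its counts are independent binomial variables with parameters $(n_x,\rho)$ for $x\in F$. Each has a mode within $1$ of $\rho n_x$, and the mode has probability at least $1/(n+1)\ge n^{-2}$. The ratio of consecutive probabilities is
$$\frac{n_x-j}{j+1}\cdot\frac{\rho}{1-\rho}\in[n^{-2},n]\qquad(0\le j<n_x).$$
The value $m_x$ is at most $\beta+1$ steps from the mode, so it has probability at least $n^{-2(\beta+2)}$. Hence the random subset serves $\nu$ with probability at least $n^{-\gamma}$.

Take $n^{\gamma+2}$ independent random subsets. The probability that some $\nu$ is served by none of them is at most $|F|^n\exp(-n^2)$. Since $n\rho^2=n^{-1/2}$, the probability that two of them share at least $t$ points is at most
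$$n^{2\gamma+4}(n\rho^2)^t=n^{-1}.$$
For large $\ell$ there is an outcome in which neither event occurs. Discard the subsets that violate (i), and let $\mathcal E$ consist of the rest. ∎

**Lemma 5.3.** *Let $k,t\ge1$. Let $L$ be a finite nonempty set of linear words of length at least $(k+2)t$, any two of which share fewer than $t$ letters. Then $|S(L)|\le1+\sum_{w\in L}2^{|w|}$, and every $k$-generated subalgebra of $S(L)$ lies in $\mathcal N$.*

*Proof.* Let $v\ne v'$ be nonempty words, and suppose $K\in v^\circ\cap v'^\circ$. Then $K$ divides two distinct members of $L$, so $|K|<t$ and $|v|,|v'|>t$. Each of $v,v'$ therefore divides only one member of $L$, and $v^\circ=v'^\circ=\{K\}$.

Thus the sets $v^\circ$, for words $v$, are pairwise equal or disjoint. For each polynomial $u$, it follows that $u^\circ$ either equals $v^\circ$ for a word $v\in u$ or equals $\varnothing=(x^2)^\circ$. So every element of $S(L)$ is represented by a word, and all but one are represented by divisors of members of $L$. This gives the size bound and the identity $x^2y\approx x^2$.

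It remains to show that $S(L)$ satisfies every inequality $r\le s$ of $S_7$ in at most $k$ variables, where $r$ is a word. Since all elements are represented by words, it suffices to consider a word substitution $\psi$ and a word $K$ with
$$K\psi(s)=\{w_1,\dots,w_j\}\subseteq L,$$
the $w_i$ being distinct, and to prove that $w=K\psi(r)$ belongs to $L$.

In any collection of at most $k+2$ members of $L$, each has a *private* letter, occurring in none of the others. Their exponent vectors are therefore linearly independent over $\mathbb Q$. The exponent vectors of the $w_i$ lie in the span of those of $K$ and of at most $k$ substituted words. Hence $j\le k+1$, and we can choose a private letter $z_i$ of each $w_i$.

Now $S_7$ satisfies $w\le w_1+\dots+w_j$. We finish with the private-point argument of [10]. Every letter of $w$ occurs in some $w_i$; otherwise assign $\infty$ to that letter and $1$ to the others. Suppose a set $R$ of letters meets each $w_i$ exactly once. Assigning $a$ to $R$ and $1$ elsewhere shows that $w$ has exactly one occurrence of a letter of $R$.

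Take $R=\{z_1,\dots,z_j\}$. After renumbering, $w$ contains $z_1$ once and contains no other $z_i$. Next, for any letter $x$ of some $w_i$, take $R=\{x\}\cup\{z_i:x\nmid w_i\}$. This shows that $x$ occurs once in $w$ if $x\mid w_1$, and does not occur otherwise. Hence $w=w_1\in L$. ∎

**Proof of Theorem B.** It suffices to treat large $k$, since a witness for one value of $k$ serves for all smaller values and $c$ can be enlarged. Apply Lemma 5.2 to the multiplication of $F$ with $\ell=(k+3)t$. Put
$$L=\Big\{\prod_{i\in E}x_i:E\in\mathcal E\Big\},\qquad B=S(L).$$
By Lemma 5.3, all $k$-generated subalgebras of $B$ lie in $\mathcal N$, and
$$|B|\le1+\ell^{4t}\,2^{\ell+t}=2^{O(k)}.$$

Let $q$ be the term $x_1\cdots x_n$. Let $w_1,\dots,w_m$ be the product terms given by all orderings of all members of $\mathcal E$. Under every assignment in $F$, the value of $q$ equals the value of some $w_j$. By Lemma 5.1, $F$ satisfies
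$$T(q,w_1,\dots,w_m)\approx T'(w_1,\dots,w_m).$$
In a commutative ai-semiring this identity says $q\le\sum_{w\in L}w$. Since $n>\ell+t$, we have $q\notin L$. The identity therefore fails in $B$ by Lemma 2.1(a), and $B\notin\mathsf V(F)$.

If $\mathcal N\subseteq\mathcal W\subseteq\mathsf V(F)$, then $B$ satisfies all identities of $\mathcal W$ in at most $k$ variables but lies outside $\mathcal W$. This proves the last assertion. ∎

## 6. The classification

**Proof of Theorem A.** The implications $(5)\Rightarrow(1)\Rightarrow(2)$ are immediate. Proposition 3.1 gives $(3)\Leftrightarrow(4)$, and Theorem B gives $(4)\Rightarrow(5)$.

For $(2)\Rightarrow(3)$, suppose $A$ satisfies (I) or (II). By Proposition 3.2, it belongs to some $\mathcal P_N$ or $\mathcal Q_{N,p}$. By Theorems 4.1 and 4.2, this finitely based variety is generated by a finite commutative ai-semiring $B$. It is then also generated by $A\times B$. For any multiplicative idempotent $e\in B$, the map $x\mapsto(x,e)$ embeds $A$ in $A\times B$. So (2) fails. ∎

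**Corollary 6.1.** *A finite direct product of finite commutative ai-semirings is strongly nonfinitely based if and only if some factor fails* (I) *and some factor fails* (II).

*Proof.* Each of (I) and (II) holds in the product if and only if it holds in every factor. ∎

For example, the three test semirings of [8] are $H$, $D$ and the flat extension $G$ of the two-element group. (The flat extension of a group adjoins a multiplicative zero $\infty$ and makes it the sum of any two distinct elements.) Of the two conditions, $H$ satisfies only (I), while $D$ and $G$ satisfy only (II). So $H\times D$ and $H\times G$ are strongly nonfinitely based, and $D\times G$ is not.

**Remark 6.2.** Commutativity cannot be dropped from $(1)\Rightarrow(4)$. By [3], every finite ai-semiring with a nonabelian nilpotent multiplicative subgroup is nonfinitely based. Let $A$ be the flat extension of the quaternion group of order eight. If $B$ is a finite ai-semiring with $A\in\mathsf V(B)$, then $A\times B$ generates $\mathsf V(B)$ and contains that group. So $A$ is strongly nonfinitely based. But $A$ satisfies $x^5\approx x$, which fails in $S_7$.

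## 7. The logarithmic bound is sharp

**Proof of Theorem C.** For the lower bound, apply Theorem B with $k=\lfloor c^{-1}\log_2m\rfloor$. For $m\ge2^c$ it gives $\operatorname{rk}_{\mathcal W}(m)>k$.

Since $H\times D$ fails both (I) and (II), Proposition 3.1 gives $S_7\in\mathcal U$. Put $\lambda=\lfloor\log_2(m+1)\rfloor\geq1$. Let $S$ have at most $m$ elements and satisfy all identities of $\mathcal U$ in at most $3\lambda+1$ variables. Then $S$ is a commutative ai-semiring satisfying $x\le x^2$. We show that $S\in\mathcal U$.

We first recall a standard fact; compare [1]. *A product of elements of $S$ is a product of powers of at most $\lambda$ of those elements.* Indeed, take a representation $\prod_{i\in I}a_i^{e_i}$ with positive exponents and $|I|$ least. Suppose distinct nonempty sets $J,J'\subseteq I$ give equal partial products, with $J\not\subseteq J'$. Replacing the first partial product by the second gives a representation on the smaller set $(I\setminus J)\cup J'$, which is impossible. Hence $2^{|I|}-1\le m$.

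Let $q\le u$ hold in $\mathcal U$, and fix an assignment $\alpha$ in $S$. In $D$, assign $1$ to the letters of $q$ and $0$ to the others. This shows that some word of $u$ has content contained in $\operatorname{con}(q)$. The linear word $v$ with that content divides $q$, and $x\le x^2$ gives $\alpha(v)\le\alpha(u)$. By induction, it now suffices to prove the following for a nonempty word $v$ and a letter $y$:
$$vy\mid q,\quad \alpha(v)\le\alpha(u)\quad\Longrightarrow\quad\alpha(vy)\le\alpha(u). \tag{7.1}$$

Choose $v'=x_1^{e_1}\cdots x_j^{e_j}$ with $1\le j\le\lambda$, all $x_i\in\operatorname{con}(v)$, and $\alpha(v')=\alpha(v)$. Fix $i$. Since $x_iy\mid q$ and the identity element of $H$ is its least element, $H$ satisfies $x_iy\le u$. In particular, both letters occur in $u$.

Assigning $a$ to $x_i,y$ and $1$ elsewhere shows that some word of $u$ is divisible by $x_iy$, by $x_i^2$ or by $y^2$. This also covers the case $x_i=y$. Accordingly, let $u_i$ be
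$$x_iyz_i,\qquad x_i^2z_i+yz_i',\qquad\text{or}\qquad y^2z_i+x_iz_i'.$$
Here $z_i,z_i'$ are new letters standing for the cofactors in the corresponding words of $u$. They are omitted when those cofactors are empty. Extend $\alpha$ by giving them the values of the cofactors. Then $\alpha(u_i)\le\alpha(u)$. Since $H$ satisfies $x\le xz$ and $xy\le x^2+y$, it satisfies $x_iy\le u_i$.

Consider the inequality
$$v'y\le v'+u_1+\dots+u_j. \tag{7.2}$$
It holds in $D$, where $v'y\le v'$. In $H$ it is trivial if $v'$ has value $\infty$. Otherwise at most one occurrence in $v'$ has a value other than $1$. Then $v'$ has the same value as some $x_i$, and $v'y=x_iy\le u_i$.

So (7.2) holds in $\mathcal U$. It has at most $3\lambda+1$ variables, so it holds in $S$. Evaluating it at $\alpha$ proves (7.1). Hence $S$ satisfies $q\le u$, and $S\in\mathcal U$.

Finally, a witness $B$ in Theorem B for $F=H\times D$ must satisfy $k<\operatorname{rk}_{\mathcal U}(|B|)\le 3\log_2(|B|+1)+1$. Its size is therefore at least exponential in $k$. ∎
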